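\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Measurable partial isometries and semicontinuity]{Measurable partial isometries and semicontinuity in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first settle Pedersen's problem of whether the universally measurable operators over a C*-algebra form a Jordan algebra. For every separable C*-algebra they do, and they are even the selfadjoint part of a C*-algebra. They do not for an algebra of density $\aleph_1$, nor for $B(\ell^2)$. We then settle the problem of Akemann and Pedersen of whether every strongly lower semicontinuous operator is the limit of an increasing net from the algebra. This is true up to density $\aleph_1$, false in density $\aleph_2$, and false for a $\sigma$-unital algebra. The counterexamples come from comparing a corner element of a linking algebra with the positive matrices having that corner.
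\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two classes of selfadjoint operators in the second dual $A''$ of a C*-algebra $A$. The first is the set $A^m$ of limits of bounded increasing nets from $A_{sa}$. The second is the space $\cU(A)$ of {\em universally measurable} operators, those which each state sees as tightly squeezed between $-A^m$ and $A^m$. They play the parts of the lower semicontinuous and the measurable functions in noncommutative topology and measure theory (see \cite[Sections 3.11 and 4.3]{P}), and a basic question about each goes back to the beginning of that subject.

When Pedersen introduced $\cU(A)$ in 1972 \cite{P72}, he showed that it is a Banach space containing a large Jordan algebra. He left open whether it is itself a Jordan algebra: {\em is the square of a universally measurable operator universally measurable?} The best result that we know is Brown's theorem \cite{Br2} that $\cU(A)$ contains the selfadjoint part of a large C*-algebra. To our knowledge the question has remained open even for separable $A$.

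In 1973 Akemann and Pedersen \cite{AP} identified the norm closure of $A^m$ with the operators which are lower semicontinuous on the quasi-state space. This left the question: {\em is $A^m$ already closed?} It is for unital $A$. Brown, whose questions (Q1) and (Q2) in \cite{Br1} include this one and its version for positive elements, proved that it is for separable $A$. Later he treated $\sigma$-unital $A$, for those semicontinuous operators which dominate $a + \delta 1$ for some $a \in A_{sa}$ and $\delta > 0$ \cite{Br3}.

We answer both questions, and in each case we find the exact density character at which the answer changes. No set theoretic hypotheses are used. There is a parallel with work of Blecher and Neal \cite{BN}. They study a partial isometry $u$ in a corner of a linking algebra through the positive matrix
$$\hat{u} = \frac{1}{2} \begin{bmatrix} uu^* & u \\ u^* & u^*u \end{bmatrix},$$
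and they show that $u$ is `open' exactly when $\hat{u}$ is an open projection \cite[Theorem 2.10]{BN}. A similar comparison appears below for measurability and for semicontinuity. Our estimates reflect the fact that such a matrix stays positive if one diagonal entry is multiplied by $t > 0$ and the other is divided by $t$. Because of this, a corner can be measurable although a diagonal entry is not, and a corner which is negligible in norm can remain visible to the order.

Section 2 identifies the largest C*-algebra of universally measurable operators, for any $A$. It contains $u$ precisely when $\hat{u}$ is measurable. In Section 3 we prove that for separable $A$ this algebra is all of $\cU(A) + i\,\cU(A)$ (Theorem \ref{sep}). Thus Pedersen's question has a positive answer there, and the equivalence of Blecher and Neal holds with `measurable' in place of `open'. We then construct, in density $\aleph_1$, a measurable $u$ for which $\hat{u}$ is not measurable (Theorem \ref{ex1}). It follows that Pedersen's question has a negative answer in general, and in particular for $B(\ell^2)$ and the Calkin algebra.

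The rest of the paper treats the second question. In Section 4 we extend Brown's theorem from separable algebras to those of density $\aleph_1$ (Theorem \ref{aleph1}). In Section 5 we give a counterexample of density $\aleph_2$, and another which is $\sigma$-unital (Theorem \ref{ex2}). So the extra hypothesis in the result from \cite{Br3} cannot be dropped.

Let us fix notation, and record the known results that we use. The {\em density} of $A$ is the least cardinality of a norm dense subset. We regard $A \subset A''$, write $A^1 = A + \Cdb 1 \subset A''$, and view functionals on $A$ as normal functionals on $A''$. The quasi-state space $Q(A)$ is the weak* compact set of positive functionals of norm at most one. We call $h \in A''_{sa}$ {\em lsc} if it is lower semicontinuous on $Q(A)$ (this is `strongly lsc' in \cite{Br1}), and {\em usc} if $-h$ is lsc. Note that $1 \in A^m$. An element $x \in A''_{sa}$ belongs to $\cU(A)$ if for every state $\varphi$ and $\epsilon > 0$ there are $h, k \in A^m$ with
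$$-k \leq x \leq h, \qquad \varphi(h + k) < \epsilon .$$
We write $\cU_{\Cdb}(A) = \cU(A) + i\,\cU(A)$, and drop the $A$ when it is understood. We need the following facts.
\begin{itemize}
\item[(F1)] An element of $A''_{sa}$ is lsc iff it is in the norm closure of $A^m$ \cite[Theorem 2.1]{AP}.
\item[(F2)] $\cU(A)$ is a norm closed real subspace of $A''_{sa}$ containing $A^m$, and it contains the limit of each of its bounded increasing sequences (\cite{P72}; see \cite[4.3.13 and 4.5.12]{P}).
\end{itemize}

Our ternary notation is that of \cite{BN}. A {\em TRO} is a closed subspace $Z$ of a C*-algebra with $Z Z^* Z \subset Z$, and a {\em tripotent} is a partial isometry. We identify $Z$ with the $1$-$2$ corner of its linking C*-algebra $L(Z)$, and $Z''$ with the $1$-$2$ corner of $L(Z)''$. For $x \in Z''$ put $I(x) = x + x^*$, so that $\hat{u} = \frac{1}{2}(I(u) + I(u)^2)$ for a tripotent $u$. We say that $x \in Z''$ is {\em measurable} if $I(x) \in \cU(L(Z))$.

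The first part of the next lemma is the form in which we use the rescaling of diagonal entries. For a tripotent $u$ it gives $\pm I(u) \leq t\, uu^* + t^{-1} u^*u$.

\begin{lemma} \label{basic}
\begin{itemize}
\item[(1)] If $v, w \in A''$ and $t > 0$, then $\pm 2 \re (v^* w) \leq t\, v^* v + t^{-1} w^* w$.
\item[(2)] Let $x \in A''_{sa}$. Suppose that for every state $\varphi$ and $\epsilon > 0$ there are $y_1, y_2 \in \cU$ with $y_1 \leq x \leq y_2$ and $\varphi(y_2 - y_1) < \epsilon$. Then $x \in \cU$.
\end{itemize}
\end{lemma}

\begin{proof} For (1), expand $|t^{1/2} v \mp t^{-1/2} w|^2 \geq 0$. For (2), use the definition of $\cU$ to approximate $y_2$ from above and $y_1$ from below.
\end{proof}

\section{Measurable tripotents and multipliers}

In this section $A$ is any C*-algebra. Define
$$\cV = \cV(A) = \{ x \in A'' : x\, \cU_{\Cdb} \subset \cU_{\Cdb} \text{ and } \cU_{\Cdb}\, x \subset \cU_{\Cdb} \} .$$
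Since $\cU_{\Cdb}$ is a closed selfadjoint subspace containing $1$, the set $\cV$ is a unital C*-subalgebra of $A''$ contained in $\cU_{\Cdb}$. If $a \in A^1$ then $a^* A^m a \subset A^m$, and $\varphi(a^* \cdot a)$ is a positive functional for each state $\varphi$. Hence $a^* \cU a \subset \cU$. The identity $4 x a = \sum_{k=0}^3 i^k (a + i^k)^* x (a + i^k)$ now shows that $A^1 \subset \cV$.

The next proposition is a version of the theorem of Brown \cite{Br2} mentioned above, and we claim no novelty for it. We give a proof, since we need this particular formulation.

\begin{proposition} \label{V} We have $\cV_{sa} = \{ x \in \cU : x^2 \in \cU \}$. Also, $\cV$ contains $A^m$, and it contains the limit of each bounded monotone sequence in $\cV_{sa}$.
\end{proposition}

\begin{proof} We claim that $x \in A''_{sa}$ lies in $\cV$ provided that for each state $\varphi$ and $\epsilon > 0$ there are $a \in \cV_{sa}$ and $k \in \cU$ with
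\begin{equation} \label{crit}
(x - a)^2 \leq k, \qquad \varphi(k) < \epsilon .
\end{equation}
Indeed, if $y \in \cU_{\Cdb}$ then $\re(ay) \in \cU$, and by Lemma \ref{basic} (1),
$$\pm 2 \big( \re (xy) - \re (ay) \big) \leq t k + t^{-1} \Vert y \Vert^2 1 .$$
The right side is in $\cU$. Its value at $\varphi$ is as small as we please, if we choose first $t$ large and then $\epsilon$ small. So $\re(xy) \in \cU$ by Lemma \ref{basic} (2). Replacing $y$ by $iy$ we get $xy \in \cU_{\Cdb}$, and taking adjoints proves the claim.

If $x$ and $x^2$ are in $\cU$, then $k = (x-a)^2 \in \cU$ for all $a \in A_{sa}$, and Kaplansky's density theorem gives (\ref{crit}). This proves one inclusion in the first assertion, and the other is clear.

Next suppose that $x \in \cU$ is the limit of a bounded increasing net $(a_i)$ in $\cV_{sa}$. Then $(x - a_i)^2 \leq C (x - a_i)$ for a constant $C$, so that (\ref{crit}) holds again. With (F2), this gives the remaining assertions.
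\end{proof}

Thus $\cV$ is the largest C*-algebra inside $\cU_{\Cdb}$, and it contains every projection in $\cU$. Also, $\cU$ is a Jordan algebra iff $\cV = \cU_{\Cdb}$.

\begin{corollary} \label{hat} Let $Z$ be a TRO. An element $x \in Z''$ is measurable iff $x \in \cU_{\Cdb}(L(Z))$. For a tripotent $u \in Z''$ the following are equivalent:
\begin{itemize}
\item[(i)] $\hat{u} \in \cU(L(Z))$.
\item[(ii)] $u \in \cV(L(Z))$.
\item[(iii)] Both $I(u)$ and $I(u)^2$ are in $\cU(L(Z))$.
\end{itemize}
\end{corollary}

\begin{proof} The two diagonal projections $e, f$ of $L(Z)''$ are the limits of approximate identities of the diagonal corners, so they lie in $L(Z)^m \subset \cV$. The first assertion follows, since $x = e I(x) f$. If (i) holds then the projection $\hat{u}$ is in $\cV$, and hence so is $u = 2 e \hat{u} f$. The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i) are immediate.
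\end{proof}

In particular, by \cite[Theorem 2.10]{BN} these conditions hold for every open tripotent. The next two lemmas are modelled on the theorems of Lusin and Egorov.

\begin{lemma} \label{lusin} Let $x \in A''_{sa}$. Suppose that for every state $\varphi$ and $\epsilon > 0$ there is $b \in \cV$ with $0 \leq b \leq 1$, $\varphi(1 - b) < \epsilon$, and $b x b \in \cU$. Then $x \in \cU$.
\end{lemma}

\begin{proof} We have $x - bxb = \re \big( (1-b) x (1+b) \big)$ and $(1-b)^2 \leq 1-b$. Thus Lemma \ref{basic} (1) gives
$$\pm 2 (x - bxb) \leq t (1 - b) + 4 t^{-1} \Vert x \Vert^2 1 .$$
Choose $t$ large and then $\epsilon$ small, and apply Lemma \ref{basic} (2).
\end{proof}

\begin{lemma} \label{egorov} Let $\psi$ be a state, and let $d_n \in \cV_+$ satisfy $\psi(d_n) \leq 4^{-n}$ for $n \geq 1$. There is an increasing sequence $(g_m)$ of positive contractions in $\cV$ with
$$\psi(1 - g_m) \leq 1/m, \qquad \Vert g_m^{1/2} d_n g_m^{1/2} \Vert \leq m 2^{-n}, \qquad m, n \geq 1 .$$
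\end{lemma}

\begin{proof} Put $s_N = \sum_{n \leq N} 2^n d_n$, so that $\psi(s_N) \leq 1$. As $N \to \infty$ the elements $(1 + s_N/m)^{-1}$ decrease to a positive contraction $g_m$, which is in $\cV$ by Proposition \ref{V}. Clearly $g_m \leq g_{m+1}$. The first estimate holds because $1 - (1 + s_N/m)^{-1} \leq s_N/m$. Since $g_m \leq (1 + 2^n d_n/m)^{-1}$, we have $\Vert d_n^{1/2} g_m d_n^{1/2} \Vert \leq m 2^{-n}$, which is the second estimate.
\end{proof}

\begin{proposition} \label{weak} The algebra $\cV$ is weak* sequentially closed in $A''$.
\end{proposition}

\begin{proof} It is enough to consider a sequence $x_n \in \cV_{sa}$ with weak* limit $x$. Fix a state $\varphi$. By Mazur's theorem in the GNS space of $\varphi$, there are convex combinations $y_n$ of $\{ x_k : k \geq n \}$ with $\varphi((y_n - x)^2) \leq 4^{-n-1}$. Then Lemma \ref{egorov} applies to $\psi = \varphi$ and $d_n = (y_{n+1} - y_n)^2$.

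Fix $m$ and put $b = g_m^{1/2}$. Since $\Vert (y_{n+1} - y_n) b \Vert^2 \leq m 2^{-n}$, the sequence $(y_n b)$ converges in norm, necessarily to $xb$. So $xb \in \cV$, and therefore $bxb$ and $b x^2 b$ are in $\cV$. Also $\varphi(1 - b) \leq \varphi(1 - g_m) \leq 1/m$. By Lemma \ref{lusin} both $x$ and $x^2$ are in $\cU$, so that $x \in \cV$.
\end{proof}

\section{Products of measurable operators}

The definition of $\cU$ gives control of two-sided compressions $bxb$, whereas the square of $x$ involves the one-sided compressions $xb$. In the separable case one can pass from the first to the second, because the central support of the `exceptional set' in Lemma \ref{egorov} is a countable supremum.

\begin{theorem} \label{sep} If $A$ is a separable C*-algebra, then $\cU_{\Cdb}(A)$ is a weak* sequentially closed C*-subalgebra of $A''$. In particular, $\cU(A)$ is a Jordan algebra.
\end{theorem}

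\begin{proof} By Propositions \ref{V} and \ref{weak}, it suffices to show that $x^2 \in \cU$ whenever $x \in \cU$. Fix a state $\varphi$. Let $G = \{ v_1, v_2, \ldots \}$ be a countable dense subgroup of the unitary group of $A^1$, and consider the state
$$\psi = \sum_j 2^{-j} \varphi(v_j^* \, \cdot \, v_j) .$$
Choose $h_n, k_n \in A^m$ with $-k_n \leq x \leq h_n$, such that $d_n = h_n + k_n$ satisfies $\psi(d_n) \leq 4^{-n}$. The elements $h_n$ and $d_n$ are in $\cV$. Let $(g_m)$ be as in Lemma \ref{egorov}, and let $g \in \cV$ be its limit. Then $\psi(1 - g) = 0$. That is, $\varphi$ vanishes on the positive contraction
$$w = \sum_j 2^{-j} v_j^* (1 - g) v_j \in \cV .$$
The support projection $c$ of $w$ is the increasing limit of $(w^{1/n})$. So $c \in \cV$ and $\varphi(c) = 0$. Moreover $c$ is the supremum of the support projections of the elements $v^* (1-g) v$, for $v \in G$. Since $G$ is a group, $c$ commutes with $G$, and hence it is central in $A''$. Put $z = 1 - c$. Since $1 \in G$ we have $z g = z$. Thus the positive contractions $b_m = z g_m^{1/2} \in \cV$ satisfy
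\begin{equation} \label{bm}
b_m^2 \nearrow z, \qquad \varphi(1 - b_m) \leq \varphi(1 - b_m^2) \to 0 .
\end{equation}

Because $0 \leq h_n - x \leq d_n$, we have for all $l, m, n$ that
$$\Vert b_m (h_n - x) b_l \Vert \leq \Vert b_m d_n b_m \Vert^{1/2} \, \Vert b_l d_n b_l \Vert^{1/2} \leq (ml)^{1/2} \, 2^{-n} .$$
Letting $n \to \infty$ shows that $b_m x b_l \in \cV$. Hence
$$b_m x b_l^2 x b_m = (b_m x b_l)(b_m x b_l)^* \in \cV .$$
As $l \to \infty$ these elements increase to $b_m x z x b_m$. This equals $b_m x^2 b_m$, since $z$ is central and $z b_m = b_m$. By Proposition \ref{V} we conclude that $b_m x^2 b_m \in \cV$ for every $m$. Now (\ref{bm}) and Lemma \ref{lusin} give $x^2 \in \cU$.
\end{proof}

\begin{corollary} \label{tro} Let $Z$ be a separable TRO. The measurable elements of $Z''$ form a subTRO, which contains the range tripotent of each of its elements. A tripotent $u \in Z''$ is measurable iff $\hat{u} \in \cU(L(Z))$.
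\end{corollary}

\begin{proof} Combine Theorem \ref{sep} with Corollary \ref{hat}. The range tripotent of $x$, that is, the partial isometry in its polar decomposition, is the weak* limit of the sequence $x (x^* x + \frac{1}{n})^{-1/2}$.
\end{proof}

We next show that all of this fails in density $\aleph_1$. The construction is a relative of the classical example of a weakly measurable function, with values in a nonseparable Hilbert space, whose norm is not measurable.

Let $X = [0,1]^{\omega_1}$, and let $\mu$ be the Radon product of Lebesgue measures on $X$. For $\alpha < \omega_1$ put $N_\alpha = \{ t \in X : t_\alpha = 0 \}$.

\begin{lemma} \label{null} A compact set $F \subset X$ which misses every $N_\alpha$ has $\mu(F) = 0$.
\end{lemma}

\begin{proof} Each coordinate is bounded away from $0$ on $F$. There are uncountably many coordinates, so for some $n$, infinitely many of them are at least $1/n$ on $F$. Hence $\mu(F) \leq (1 - 1/n)^k$ for all $k$.
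\end{proof}

Let $q_\alpha \in C(X)''$ be the decreasing limit of the functions $(1 - t_\alpha)^n$, and define projections
$$p_\alpha = q_\alpha \wedge \bigwedge_{\beta < \alpha} (1 - q_\beta), \qquad p = \sum_\alpha p_\alpha = \bigvee_\alpha q_\alpha .$$
Since $\mu$ is normal on $C(X)''$ and kills each $q_\alpha$, we have $\mu(p) = 0$. On the other hand, evaluation at a point of any $N_\alpha$ takes the value $1$ on $p$.

Let $H = \ell^2(\omega_1)$, viewed as a space of columns, and let $Z = C(X,H)$. Then $L(Z) = C(X) \otimes K(H \oplus \Cdb)$ is a type I algebra of density $\aleph_1$, and $L(Z)'' = C(X)'' \bar{\otimes} B(H \oplus \Cdb)$. We use the index $o$ for the summand $\Cdb$ in the matrix units. The $p_\alpha$ are mutually orthogonal, so
$$u = \sum_{\alpha < \omega_1} p_\alpha \otimes e_{\alpha o} \in Z''$$
is a tripotent, with $u^* u = p \otimes e_{oo}$.

\begin{theorem} \label{ex1} Let $B$ be any C*-algebra containing this $L(Z)$ as a C*-subalgebra. Then $I(u) \in \cU(B)$, but neither $I(u)^2$ nor $\hat{u}$ is in $\cU(B)$. Hence $\cU(B)$ is not a Jordan algebra.
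\end{theorem}

\begin{proof} Write $L = L(Z)$. Each $\alpha$ has only countably many predecessors, so $p_\alpha \otimes e_{oo} \in \cV(L)$ by Proposition \ref{V}. Hence $p_\alpha \otimes e_{\alpha o} \in \cV(L)$. For finite $F \subset \omega_1$ let $b_F = 1 \otimes (e_{oo} + \sum_{\alpha \in F} e_{\alpha \alpha}) \in L$. These projections increase to $1$ in $L''$, and
$$b_F I(u) b_F = \sum_{\alpha \in F} p_\alpha \otimes (e_{\alpha o} + e_{o \alpha}) \in \cU(L) .$$
So $I(u) \in \cU(L)$ by Lemma \ref{lusin}. Under the inclusion $L'' \subset B''$ we have $L^m \subset B^m$, and therefore $\cU(L) \subset \cU(B)$.

Suppose that $I(u)^2 \in \cU(B)$, or equivalently that $\hat{u} \in \cU(B)$. Identify $C(X)$ with $C(X) \otimes e_{oo} \subset B$. Compressing by $1 \otimes e_{oo}$ gives $p \in \cU(B)$. Let $Y$ be the compact set of those $\omega \in Q(B)$ whose restriction to $C(X)$ is evaluation at some point $\rho(\omega) \in X$. The map $\rho : Y \to X$ is a continuous surjection, so $\mu$ is the image of a Radon probability measure $\nu$ on $Y$. The barycenter $\varphi$ of $\nu$ is a state of $B$ extending $\mu$, and so $\varphi(p) = 0$. Consequently there is $h \in B^m$ with $h \geq p$ and $\varphi(h) < \frac{1}{2}$.

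A Radon integral preserves suprema of bounded increasing nets of continuous functions, so $\varphi(h) = \int_Y \omega(h) \, d\nu(\omega)$. The set $Y_0 = \{ \omega \in Y : \omega(h) \leq \frac{1}{2} \}$ is compact. If $\rho(\omega) \in N_\alpha$ then $\omega(h) \geq \omega(p) = 1$, so $\rho(Y_0)$ misses every $N_\alpha$. By Lemma \ref{null} we get $\nu(Y_0) \leq \mu(\rho(Y_0)) = 0$. Thus $\varphi(h) \geq \frac{1}{2}$, a contradiction.
\end{proof}

\begin{corollary} \label{BH} The space $\cU(B)$ is not a Jordan algebra if $B$ is the Calkin algebra, or if $B = B(\ell^2)$.
\end{corollary}

\begin{proof} Every C*-algebra of density $\aleph_1$ embeds in the Calkin algebra \cite{FHV}, which gives the first assertion.

Now let $B = B(\ell^2)$ and $J = K(\ell^2)$. Let $z \in B^m$ be the central projection which is the limit of an increasing approximate identity $(e_n)$ of $J$. Identify $(B/J)''$ with $(1-z) B''$. It suffices to show that $\cU(B/J) = \cU(B) \cap (1-z)B''$. The inclusion $\supset$ holds since $(1-z) B^m \subset (B/J)^m$. For the other inclusion it is enough, by Lemma \ref{basic} (2), to see that $(B/J)^m \subset \cU(B)$.

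So let $a_i \nearrow h$, where the $a_i$ are selfadjoint contractions in $B/J$. If $b_i \in B$ is a selfadjoint contraction lifting $a_i$, then $a_i + z$ is the increasing limit of $b_i + (1 - b_i)^{1/2} e_n (1 - b_i)^{1/2}$. Thus $a_i + z$ is lsc, and hence so is the supremum $h + z$. By (F1) and (F2), $h = (h + z) - z \in \cU(B)$.
\end{proof}

\section{Increasing nets below a semicontinuous operator}

The first two lemmas are special cases of Brown's interpolation results in \cite[Section 3]{Br1}. Their proofs are short, and we include them to keep this section self-contained.

\begin{lemma} \label{approx} Let $k_1, \ldots, k_m$ be usc and let $h_1, \ldots, h_n$ be lsc. Suppose that some $y \in A''_{sa}$ satisfies $k_i \leq y \leq h_j$ for all $i,j$. Then for each $\delta > 0$ there is $a \in A_{sa}$ with $k_i - \delta \leq a \leq h_j + \delta$ for all $i,j$.
\end{lemma}

\begin{proof} For $\omega = (\varphi_1, \ldots, \varphi_m, \psi_1, \ldots, \psi_n) \in Q(A)^{m+n}$, and for $a \in A_{sa}$ of norm at most $\Vert y \Vert$, put
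$$F(\omega, a) = \sum_i \varphi_i(a - k_i) + \sum_j \psi_j(h_j - a) .$$
This is affine in each variable, and lower semicontinuous in $\omega$. Approximating $y$ in the weak* topology shows that $\sup_a F(\omega,a) \geq 0$ for every $\omega$. By the minimax theorem \cite{Fan}, $\sup_a \min_\omega F = \min_\omega \sup_a F \geq 0$. So some $a$ has $F(\omega,a) \geq -\delta$ for all $\omega$. Now take all but one coordinate of $\omega$ to be $0$.
\end{proof}

\begin{lemma} \label{exact} For all $R, \eta > 0$ there is $\epsilon = \epsilon(R,\eta) \in (0,\eta]$ with the following property. Suppose that $h$ is lsc and $a, x \in A_{sa}$, with $0 \leq h - a \leq R$ and $a - \epsilon \leq x \leq h + \epsilon$. Then there is $x' \in A_{sa}$ with $a \leq x' \leq h$ and $\Vert x - x' \Vert \leq \eta$.
\end{lemma}

\begin{proof} We may assume that $a = 0$ and $\epsilon \leq 1$. Then $x_+ \leq h + 2\epsilon$ and $\Vert x_+ \Vert \leq R + 1$. Put $w = h^{1/2} (h + 2 \epsilon)^{-1/2}$ and $y = w x_+ w$. Then $0 \leq y \leq h$, and
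$$\Vert (1 - w) x_+^{1/2} \Vert^2 \leq \Vert (h + 2\epsilon)^{1/2} - h^{1/2} \Vert^2 \leq 2 \epsilon .$$
Hence $\Vert x - y \Vert \leq C \sqrt{\epsilon}$, where $C = 1 + 2 \sqrt{2R + 2}$. Apply Lemma \ref{approx} with lower bounds $0$ and $x - C \sqrt{\epsilon}$, upper bounds $h$ and $x + C \sqrt{\epsilon}$, and $\delta = \epsilon/4$. We obtain $x_1 \in A_{sa}$ with
$$-\epsilon/4 \leq x_1 \leq h + \epsilon/4, \qquad \Vert x_1 - x \Vert \leq (C+1) \sqrt{\epsilon} .$$
Repeating this step gives a Cauchy sequence, whose limit $x'$ satisfies $0 \leq x' \leq h$ and $\Vert x - x' \Vert \leq 2 (C+1) \sqrt{\epsilon}$. The last quantity is at most $\eta$ if $\epsilon$ is small.
\end{proof}

The step which takes us beyond separable algebras is that an entire increasing sequence below $h$ can be raised at once.

\begin{lemma} \label{raise} Let $h$ be lsc, and let $a_1 \leq a_2 \leq \cdots \leq h$ with $a_n \in A_{sa}$. Let $k \leq h$ be usc, and let $\eta > 0$. Then there is an increasing sequence $(b_n)$ in $A_{sa}$ with $a_n \leq b_n \leq h$ for all $n$, and $b_1 \geq k - \eta$.
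\end{lemma}

\begin{proof} Fix $R > \Vert h - a_1 \Vert$. Lemma \ref{approx} with $y = h$, followed by Lemma \ref{exact}, shows the following.
\begin{itemize}
\item[$(*)$] If $n \geq 1$, $\delta > 0$, and $k' \leq h$ is usc, then there is $b \in A_{sa}$ with $a_n \leq b \leq h$ and $b \geq k' - \delta$.
\end{itemize}
We shall construct finite chains $b_1^n \leq \cdots \leq b_n^n \leq h$ in $A_{sa}$ (the superscripts are indices), such that
$$a_j \leq b_j^n, \qquad \Vert b_j^{n+1} - b_j^n \Vert \leq 2^{-n-1} \eta, \qquad j \leq n .$$
To start, use $(*)$ to choose $b_1^1 \geq k - \eta/2$.

Suppose that the $n$th chain is given. Put $\epsilon_0 = 2^{-n-1} \eta$, and $\epsilon_j = \epsilon(R, \epsilon_{j-1})$ for $1 \leq j \leq n$. By $(*)$ there is $b_{n+1}^{n+1}$ between $a_{n+1}$ and $h$ with $b_n^n \leq b_{n+1}^{n+1} + \epsilon_n$. We now work down from $j = n$ to $j = 1$. Suppose that $b_{j+1}^{n+1}$ has been chosen between $a_{j+1}$ and $h$, with $b_j^n \leq b_{j+1}^{n+1} + \epsilon_j$. Apply Lemma \ref{exact} to $x = b_j^n$, with lower bound $a_j$ and upper bound $b_{j+1}^{n+1}$. This gives $b_j^{n+1} \in A_{sa}$ with
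$$a_j \leq b_j^{n+1} \leq b_{j+1}^{n+1}, \qquad \Vert b_j^{n+1} - b_j^n \Vert \leq \epsilon_{j-1} \leq \epsilon_0 .$$
If $j > 1$ then $b_{j-1}^n \leq b_j^n \leq b_j^{n+1} + \epsilon_{j-1}$, so the process can continue. This completes the construction, and the norm limits $b_j = \lim_n b_j^n$ have the required properties.
\end{proof}

\begin{theorem} \label{aleph1} Let $A$ be a C*-algebra of density at most $\aleph_1$. Then every lsc element $h \in A''_{sa}$ is the limit of a bounded increasing net in $A_{sa}$, which may be chosen in $A_+$ if $h \geq 0$. In particular, $A^m$ is norm closed.
\end{theorem}

\begin{proof} We first find $a \in A_{sa}$ with $a \leq h$. If $h \geq 0$ take $a = 0$. In general $h \geq -\delta$ for some $\delta > 0$. Lemma \ref{approx}, with $y = k_1 = -\delta 1$ and upper bounds $h$ and $0$, gives $c_1 \in A_{sa}$ with $\Vert c_1 \Vert \leq 2 \delta$ and $h - c_1 \geq -\delta/2$. Repeat this with $h - c_1$ and $\delta/2$, and so on, and put $a = \sum_n c_n$.

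Fix a dense subset of $A_{sa}$ of cardinality at most $\aleph_1$. Let $S$ be the set of those $c - \delta 1$ which are below $h$, where $c$ is in this subset and $\delta > 0$ is rational. These elements are usc. On $Q(A)$ the function $h$ is the supremum of its continuous affine minorants, which have the form $\omega \mapsto \omega(c) - \delta$ with $c \in A_{sa}$ and $\delta \geq 0$. Hence $\varphi(h) = \sup_{k \in S} \varphi(k)$ for each state $\varphi$. List the pairs in $S \times \{ 1/n : n \geq 1 \}$ as $(k_\alpha, \eta_\alpha)_{\alpha < \omega_1}$, allowing repetitions.

We define an increasing family $(\cD_\alpha)_{\alpha < \omega_1}$ of countable, upward directed subsets of $\{ b \in A_{sa} : a \leq b \leq h \}$. Let $\cD_0 = \{ a \}$, and take unions at limit ordinals. Given $\cD_\alpha$, choose an increasing cofinal sequence $(a_n)$ in it. Let $(b_n)$ be provided by Lemma \ref{raise} for $k_\alpha$ and $\eta_\alpha$, and put $\cD_{\alpha + 1} = \cD_\alpha \cup \{ b_n : n \geq 1 \}$. This set is directed, since $(b_n)$ is cofinal in it.

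The union of all the $\cD_\alpha$ is a bounded increasing net. Its limit is at most $h$, and at least $k_\alpha - \eta_\alpha$ for every $\alpha$. So the limit is $h$.
\end{proof}

{\bf Remark.} Under the continuum hypothesis, Theorem \ref{aleph1} applies to every C*-algebra acting faithfully on a separable Hilbert space.

\section{Semicontinuity in linking algebras}

We now construct an lsc positive matrix whose corner tends to zero along each of a large family of sequences. After the diagonal is rescaled, this corner survives in the limit, and it leads to the following obstruction in three dimensions.

\begin{lemma} \label{form} There is $\epsilon > 0$ such that no real quadratic form $q$ on $\Rdb^3$ satisfies all of the following:
\begin{itemize}
\item[(1)] $q(x_1,x_2,y) \leq 2(x_1^2 + x_2^2 + y^2)$.
\item[(2)] $q(x_1,x_2,y) \geq (1 - \epsilon)(x_i + y)^2 - \epsilon (x_j + y)^2$, for $(i,j) = (1,2)$ and $(2,1)$.
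\item[(3)] $q(x_1,x_2,0) \leq x_1^2 + x_2^2$.
\end{itemize}
\end{lemma}

\begin{proof} By compactness it is enough to show that there is no such form when $\epsilon = 0$. In that case $q - (x_1 + y)^2$ is positive semidefinite, and by (3) it vanishes at $(1,0,0)$. So it does not depend on $x_1$. Similarly $q - (x_2 + y)^2$ does not depend on $x_2$. Hence
$$q = (x_1 + y)^2 + (x_2 + y)^2 + \kappa y^2$$
for a constant $\kappa$. By (2), $\kappa = q(-1,-1,1) \geq 0$. Thus $q(1,1,1) \geq 8$, whereas (1) gives $q(1,1,1) \leq 6$.
\end{proof}

Let $\Gamma_1$ and $\Gamma_2$ be disjoint infinite sets with union $\Gamma$, and put $D = \Gamma_1 \times \Gamma_2 \times \Ndb$. Let $t : D \to (0,1]$ satisfy $\lim_n t(\beta,\gamma,n) = 0$ for each $(\beta,\gamma)$. These data will be specified later. Let $H = \ell^2(\Gamma)$, with basis $(e_\gamma)$, and let $Z = c_0(D,H)$. Thus $L(Z) = c_0(D, K(H \oplus \Cdb))$, which is an ideal in $\ell^\infty(D, B(H \oplus \Cdb))$. Let $B$ be the C*-subalgebra of the latter consisting of the functions
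\begin{equation} \label{elt}
a(d) = j(d) + \begin{bmatrix} T + \lambda 1 & 0 \\ 0 & \delta(n) \end{bmatrix}, \qquad d = (\beta,\gamma,n),
\end{equation}
where $j \in L(Z)$, $T \in K(H)$, $\lambda \in \Cdb$, and $\delta \in c_0$. These four terms are determined by $a$, and we write $a(\infty) = T + \lambda 1$. Let $A$ be the ideal of $B$ on which $\lambda = 0$ and $\delta = 0$.

Both algebras are of type I. The element of $B$ with $j = 0$, $T = 0$, $\lambda = 1$, and $\delta(n) = 1/n$ is invertible in every irreducible representation. So it is strictly positive, and $B$ is $\sigma$-unital. Since $A/L(Z) = K(H)$, we have
$$A'' = \ell^\infty(D, B(H \oplus \Cdb)) \oplus B(H) \subset B'',$$
where the last summand of $A''$ corresponds to the point $\infty$.

Define $z \in Z''$ by $z(d) = t(d)(e_\beta + e_\gamma)$ for $d = (\beta,\gamma,n)$, and define $h \in A''$ by
$$h(d) = \begin{bmatrix} 2 & -2 z(d) \\ -2 z(d)^* & 3 z(d)^* z(d) \end{bmatrix}, \qquad h(\infty) = 1_H .$$
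For $v = (\xi, s) \in H \oplus \Cdb$ we have
\begin{equation} \label{hform}
\langle h(d) v, v \rangle = 2 \Vert \xi - s z(d) \Vert^2 + 2 t(d)^2 |s|^2 .
\end{equation}

\begin{lemma} \label{islsc} The element $h$ is positive, and it is lsc both for $A$ and for $B$.
\end{lemma}

\begin{proof} Positivity is clear from (\ref{hform}). Restriction $Q(B) \to Q(A)$ is continuous, so we need only consider $A$. Let $F \subset \Gamma$ be finite, let $P_F$ be the projection onto $\ell^2(F)$, and let $\eta > 0$. For $d = (\beta,\gamma,n)$ we have
$$\Vert P_F \xi \Vert^2 \leq 2 \Vert \xi - s z(d) \Vert^2 + 2 \Vert P_F z(d) \Vert^2 |s|^2 .$$
If at most one of $\beta, \gamma$ lies in $F$, this gives $P_F \oplus 0 \leq h(d)$. For the finitely many other pairs $(\beta,\gamma)$ it gives $P_F \oplus 0 \leq h(d) + 2 t(d)^2$. Hence $P_F \oplus 0 \leq h(d) + \eta$ for all $d$ outside a finite set $D_0$, which we are free to enlarge. Define $a \in A_+$ by
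$$a(d) = \begin{cases} h(d)^{1/2} (P_F \oplus 1) h(d)^{1/2}, & d \in D_0, \\ P_F \oplus 0, & d \notin D_0 . \end{cases}$$
Then $a(\infty) = P_F$ and $a \leq h + \eta$. So $\omega \mapsto \omega(a) - \eta$ is a continuous minorant of $h$ on $Q(A)$.

These elements $a$ are uniformly bounded. As $F \nearrow \Gamma$, $\eta \to 0$, and $D_0 \nearrow D$, they converge strongly to $h$ at each point of $D \cup \{ \infty \}$, and hence weak* in $A''$. Thus $h$ is a supremum of continuous functions on $Q(A)$.
\end{proof}

\begin{theorem} \label{ex2} There is a type I C*-algebra of density $\aleph_2$, and there is a $\sigma$-unital type I C*-algebra, each of which has a positive lsc element that is not the limit of any increasing net of selfadjoint elements of the algebra. For these algebras the set of limits of bounded increasing nets is not norm closed.
\end{theorem}

\begin{proof} Suppose that $h$ is the limit of an upward directed set $\cD \subset B_{sa}$, and let $\epsilon$ be as in Lemma \ref{form}. The state $a \mapsto \langle a(\infty) e_\gamma, e_\gamma \rangle$ of $B$ has the value $1$ at $h$. The character $a \mapsto \lambda$ vanishes on $A$, and so has the value $0$ at $h$. Hence for each $\gamma \in \Gamma$ there is $a_\gamma \in \cD$, with terms $j_\gamma, T_\gamma, \lambda_\gamma, \delta_\gamma$ in (\ref{elt}), such that
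$$\theta_\gamma = \langle a_\gamma(\infty) e_\gamma, e_\gamma \rangle > 1 - \epsilon, \qquad \lambda_\gamma > -\epsilon .$$
Choose a countable set $E_\gamma \subset \Gamma$ containing every $\alpha$ with $T_\gamma e_\alpha \neq 0$, and containing the first two coordinates of every $d$ with $j_\gamma(d) \neq 0$. Call a pair $(\beta,\gamma) \in \Gamma_1 \times \Gamma_2$ {\em free} if
$$\gamma \notin E_\beta, \qquad \beta \notin E_\gamma, \qquad \lim_n \frac{|\delta_\beta(n)| + |\delta_\gamma(n)|}{t(\beta,\gamma,n)^2} = 0 .$$

We claim that there is no free pair. Suppose that $(\beta,\gamma)$ is one, and write $d_n = (\beta,\gamma,n)$ and $t_n = t(d_n)$. Choose $a \in \cD$ dominating both $a_\beta$ and $a_\gamma$. For $(x_1,x_2,y) \in \Rdb^3$ put
$$v_n = \big( (x_1 + y) e_\beta + (x_2 + y) e_\gamma , \; y/t_n \big), \qquad q_n(x_1,x_2,y) = \langle a(d_n) v_n, v_n \rangle .$$
Since $a \leq h$, equation (\ref{hform}) shows that $q_n$ satisfies (1) of Lemma \ref{form}. Since $\gamma \notin E_\beta$ we have $j_\beta(d_n) = 0$ and $T_\beta e_\gamma = 0$. Therefore
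$$q_n(x_1,x_2,y) \geq \langle a_\beta(d_n) v_n, v_n \rangle = \theta_\beta (x_1 + y)^2 + \lambda_\beta (x_2 + y)^2 + \frac{\delta_\beta(n)}{t_n^2} \, y^2 .$$
In the same way $a_\gamma$ gives a lower bound with $x_1$ and $x_2$ exchanged. So the forms $q_n$ are bounded, and a subsequence converges to a form $q$ satisfying (1) and (2). The compression of $a(d_n)$ to $H$ converges in norm to $a(\infty) \leq h(\infty) = 1_H$. Thus $q$ satisfies (3) as well. This contradicts Lemma \ref{form}, and proves the claim.

It remains to choose the data so that a free pair must exist. For the first example take $|\Gamma_1| = \aleph_1$, $|\Gamma_2| = \aleph_2$, and $t(\beta,\gamma,n) = 1/n$. Then $A$ has density $\aleph_2$. If $\cD \subset A$, then all the sequences $\delta_\gamma$ are zero. Choose $\gamma \in \Gamma_2$ outside $\bigcup_{\beta \in \Gamma_1} E_\beta$, a set of cardinality at most $\aleph_1$. Then choose $\beta \in \Gamma_1 \setminus E_\gamma$. This pair is free, and so $h \notin A^m$.

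For the second example let $\Gamma_1$ be the set of sequences in $(0,1]$ which tend to $0$, and let $\Gamma_2$ be the set of all maps from $\Gamma_1$ to itself. Put
$$t(\beta,\gamma,n) = \max \{ \beta(n), \gamma(\beta)(n) \} .$$
For $\delta \in c_0$, the set $S(\delta) = \{ \beta \in \Gamma_1 : \delta(n)/\beta(n)^2 \to 0 \}$ has cardinality ${\mathfrak c} = 2^{\aleph_0}$. So there are $2^{\mathfrak c}$ maps $\gamma \in \Gamma_2$ with $\gamma(\beta) \in S(\delta_\beta)$ for all $\beta \in \Gamma_1$. Choose one of them outside $\bigcup_{\beta \in \Gamma_1} E_\beta$, a set of cardinality at most ${\mathfrak c}$. Then choose $\beta \in S(\delta_\gamma) \setminus E_\gamma$. This pair is free, and so $h \notin B^m$.

In both cases $h$ is positive and lsc by Lemma \ref{islsc}. The last assertion follows from (F1).
\end{proof}

{\bf Remark.} The choice of a free pair in the first example is the simplest case of the free set argument of Sierpi\'nski and Kuratowski \cite{Ku}. Wehrung \cite{We} used free sets to obtain counterexamples of size $\aleph_2$ to a different problem on ordered vector spaces.

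\medskip

{\bf Closing remark.} By Theorems \ref{sep} and \ref{ex1}, the least density of a counterexample to Pedersen's question is $\aleph_1$. By Theorems \ref{aleph1} and \ref{ex2}, the least density of a counterexample to the question of Akemann and Pedersen is $\aleph_2$. Our $\sigma$-unital example for the latter has density $2^{\mathfrak c}$. This is $\aleph_2$ under the generalized continuum hypothesis, but we have not determined whether a $\sigma$-unital example of density $\aleph_2$ exists without such an assumption.

\end{document}
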